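\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\Sus}{\mathcal{S}}
\newcommand{\prop}{\mathrm{prop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tois}{\xrightarrow{\sim}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Det}{Det}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title[Proper Fredholm maps and Lyapunov--Schmidt reduction]{Proper Fredholm maps and stable homotopy groups of spheres via Lyapunov--Schmidt reduction}
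\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rot and Toussaint proved that proper homotopy classes of non-linear proper Fredholm maps of Hilbert space correspond to elements of the stable homotopy groups of spheres up to sign. We give an elementary proof, which uses neither framed cobordism nor $K$-theory. Surjectivity and injectivity both follow from one application of the contraction principle over a finite dimensional ellipsoid. The same argument classifies oriented maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\H$ be the real Hilbert space $\ell^2$, and let $\F_n^\prop[\H]$ be the set of smooth proper Fredholm maps $\H\to\H$ of index $n$, modulo proper Fredholm homotopy. The purpose of this paper is to compute this set directly from the definitions.

For compact perturbations of a fixed linear Fredholm operator, the link with stable homotopy goes back to \v{S}varc \cite{Svarc}, see also \cite{BauerFuruta}. General proper Fredholm maps were described in terms of framed cobordism by Elworthy and Tromba \cite{ElworthyTromba} and by Abbondandolo and Rot \cite{AR}. The resulting cobordism sets were computed for $n\leq 1$ in \cite{AR,AR2}, and for maps of $\H$ of any index by Rot and Toussaint \cite{RT}.

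To state their result, note that a smooth proper map $\gamma:\R^{n+k}\to\R^k$ gives rise to two objects. Its restriction to a large sphere defines a class $[\gamma]$ in the stable homotopy group $\pi_n^S$, and $\Sus\gamma:=\gamma\oplus\id_\H$ is a proper Fredholm map of index $n$. Sending the first to the second defines the suspension map
\[
\Sus:\pi_n^S\to\F_n^\prop[\H].
\]

\begin{theorem}[Rot--Toussaint]\label{thm:main}
For every $n\in\Z$ the map $\Sus$ is surjective, and $\Sus\alpha=\Sus\alpha'$ if and only if $\alpha=\pm\alpha'$. That is, it induces a bijection
\[
\pi_n^S/{\pm}\tois\F_n^\prop[\H].
\]
\end{theorem}

The sign disappears if maps and homotopies carry orientations. Write $\FO_n^\prop[\H]$ for the set of oriented classes.

\begin{theorem}[Rot--Toussaint]\label{thm:oriented}
For every $n\in\Z$, suspension is a bijection $\pi_n^S\tois\FO_n^\prop[\H]$.
\end{theorem}

The proof in \cite{RT} translates both sides into framed cobordism. On the Fredholm side this requires the infinite dimensional Pontryagin--Thom theorem of \cite{AR}, which rests on the Sard--Smale theorem and on extension theorems for Fredholm maps and for proper Fredholm maps. Submanifolds and cobordisms are then isotoped into finite dimensional subspaces. Finally the framings are compared by means of a relative Atiyah--J\"anich theorem, Kuiper's theorem and the real $K$-theory of the circle.

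Our proof needs none of these steps. We enclose the zero set of a proper Fredholm map in a compact ellipsoid. Over a finite dimensional slice $D$ of this ellipsoid, the contraction principle solves all but $k$ of the equations. The remaining equations form a section of a rank $k$ vector bundle over $D$, without zeros on $\partial D$. The bundle is trivial because $D$ is convex, so we obtain a map of spheres. The sign in Theorem~\ref{thm:main} is the choice of an orientation of this bundle. Besides the contraction principle, the implicit function theorem and basic finite dimensional topology, we use one fact: \emph{the group $\GL(\H)$ is path connected in the norm topology}. This follows from polar decomposition and \cite{PutnamWintner}, and it is the easy part of \cite{Kuiper}.

The ingredients are classical. Finite dimensional reduction is a standard tool in the degree theory of Fredholm maps \cite{BZS,ZvyaginRatiner}, and reductions to vector bundles are used in bifurcation theory, see for instance \cite{SkibaWaterstraat}. Our bundle is the cokernel bundle of \cite[Appendix]{Atiyah}, which also detects the sign in \cite{RT}. Forcing properness by a scalar factor, as in Lemma~\ref{lem:ball}, is in the spirit of \cite{ElworthyTromba,AR}. The use of a path in $\GL(\H)$ to reverse the sign is taken from \cite{AR,RT}. Our contribution is to carry out the reduction over a convex set that accounts for all the zeros at once, and to observe that the whole classification then follows from explicit homotopies.

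Section~\ref{sec:reduction} contains the reduction. In Section~\ref{sec:maps} we show that it suffices to construct homotopies on a ball, and we set up the suspension map. Theorems~\ref{thm:main} and~\ref{thm:oriented} are proved in Sections~\ref{sec:proof} and~\ref{sec:oriented}.

\section{The finite dimensional reduction}\label{sec:reduction}

Let $I=[0,1]$. A \emph{proper Fredholm homotopy} is a smooth proper map $h:I\times\H\to\H$ such that every $h_t=h(t,\cdot)$ is Fredholm. Its index is that of the maps $h_t$. Homotopies are concatenated smoothly by reparametrizing $I$. We check properness with sequences: a sequence whose image converges must have a convergent subsequence.

For any $N$ we identify $\H$ with $\R^N\times\H$ by splitting off the first $N$ coordinates, and write $x=(u,w)$ and $Q_Nx=w$. The operators $Q_N$ tend to zero uniformly on compact sets. By a \emph{ball} in $\R^N$ or $\H$ we mean a set $B=\{q_B\leq1\}$, where $q_B$ is the square of a Hilbert norm equivalent to the standard one. An injective operator $A$ with closed range has the left inverse
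\[
A^+:=(A^*A)^{-1}A^*,\qquad\text{with}\quad \ker A^+=(\im A)^\perp .
\]
If $|Aw|\geq c|w|$ for all $w$, then $\|A^+\|\leq c^{-1}$ and $\|(A^*A)^{-1}\|\leq c^{-2}$.

\begin{lemma}\label{lem:reduction}
Let $h$ be a proper Fredholm homotopy of index $n$. There is an $\eps>0$ such that, for every sufficiently large $N=n+k$, there is a ball $D\subset\R^N$ with the following properties. Here $p=(t,u)$ ranges over $I\times D$.
\begin{enumerate}[(i)]
\item All zeros of the maps $h_t$ lie in $\frac12D\times\{|w|\leq\eps/2\}$, and the differentials $\d h_t$ are uniformly bounded on $D\times\{|w|\leq\eps\}$.
\item The operators $A_p:=\partial_wh_t(u,0)$ are injective, and the spaces $V_p:=(\im A_p)^\perp$ form a smooth vector bundle $V$ of rank $k$ over $I\times D$.
\item On $\{|w|\leq\eps\}$ the map $b_p(w):=A_p^+h_t(u,w)$ satisfies $\|\d b_p-\id\|\leq\frac12$ and has a unique zero $\sigma(p)$. This zero depends smoothly on $p$, and $|\sigma(p)|\leq\eps/2$.
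\end{enumerate}
\end{lemma}

\begin{proof}
The set $K=\bigcup_th_t^{-1}(0)$ is compact. Choose $N_1<N_2<\cdots$ with $|Q_{N_j}x|^2\leq2^{-j}$ on $K$. The expression $|x|^2+\sum_j|Q_{N_j}x|^2$ is bounded on $K$, and has the form $\sum_i a_ix_i^2$ with $0<a_i\to\infty$. After multiplying the $a_i$ by a small constant, the ellipsoid
\[
C:=\Big\{x\in\H \;\Big|\; \sum_ia_ix_i^2\leq1\Big\}
\]
satisfies $K\subset\frac12C$. It is compact because $a_i\to\infty$. We make three choices, each uniform in $(t,x)\in I\times C$.

First, there are $c>0$ and $N_0$ such that
\begin{equation}\label{eq:below}
|\d h_t(x)\xi|\geq c|\xi|\qquad\text{for all }\xi\perp\R^{N_0}.
\end{equation}
Otherwise, by compactness, there would be a point $(t,x)$ and unit vectors $\xi_j$, converging weakly to zero, with $\d h_t(x)\xi_j\to0$. This is impossible for a Fredholm operator. Second, by continuity and compactness there is an $\eps>0$ such that
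\begin{equation}\label{eq:close}
\|\d h_t(x+\xi)-\d h_t(x)\|\leq c/2\qquad\text{for all }|\xi|\leq\eps.
\end{equation}
Third, the vectors $x$ and $\d h_t(x)^*h_t(x)$ range over compact sets. So for all sufficiently large $N\geq N_0$ we have
\begin{equation}\label{eq:tail}
|Q_Nx|\leq\eps/2\qquad\text{and}\qquad|Q_N\,\d h_t(x)^*h_t(x)|\leq c^2\eps/4 .
\end{equation}

Put $D:=\{u\in\R^N\mid(u,0)\in C\}$. Then (i) follows from $K\subset\frac12C$, \eqref{eq:tail} and \eqref{eq:close}. The operator $A_p$ is Fredholm of index $n-N=-k$, and it is bounded below by $c$ according to \eqref{eq:below}. The orthogonal projection $\id-A_pA_p^+$ onto $V_p$ is smooth in $p$, which proves (ii).

For (iii), note that $A_p^*=Q_N\,\d h_t(u,0)^*$. Hence \eqref{eq:close} and \eqref{eq:tail} give
\[
\|\d b_p(w)-\id\|=\big\|A_p^+\big(\partial_wh_t(u,w)-A_p\big)\big\|\leq\tfrac12,
\qquad
|b_p(0)|\leq c^{-2}|A_p^*h_t(u,0)|\leq\eps/4 .
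\]
Thus $w\mapsto w-b_p(w)$ is a contraction of $\{|w|\leq\eps\}$ into itself, with $|w-b_p(w)|\leq\eps/4+|w|/2$. Its unique fixed point $\sigma(p)$ satisfies $|\sigma(p)|\leq\eps/2$, and is smooth in $p$ by the implicit function theorem.
\end{proof}

Since $\ker A_p^+=V_p$, the formula
\[
s(t,u):=h_t\big(u,\sigma(t,u)\big)
\]
defines a section of $V$. By (i) it can vanish only where $u\in\frac12D$. The base $I\times D$ is convex, so there is a smooth trivialization $J_p:\R^k\to V_p$. We call
\begin{equation}\label{eq:reduced}
g_t:D\to\R^k,\qquad g_t(u):=J_{(t,u)}^{-1}\,s(t,u),
\end{equation}
the \emph{reduced homotopy}. Its zeros lie in $\frac12D$.

\section{Proper Fredholm maps and maps of spheres}\label{sec:maps}

\subsection{Homotopies on a ball}
Let $B\subset\H$ be a ball. Call a smooth map $h:I\times B\to\H$ \emph{admissible} if it is proper, every $h_t$ is Fredholm, and $h$ has no zeros on $I\times\partial B$.

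\begin{lemma}\label{lem:ball}
Let $h_0,h_1:\H\to\H$ be proper Fredholm maps whose zeros lie in the interior of $B$. If their restrictions to $B$ are joined by an admissible homotopy $h_t$, then $h_0$ and $h_1$ are proper Fredholm homotopic.
\end{lemma}

\begin{proof}
Consider the maps
\begin{equation}\label{eq:rescale}
x\mapsto\mu\,h_t(x/\mu),\qquad\mu=\sqrt{1+\tau q_B(x)},
\end{equation}
where $(\tau,t)$ runs along three sides of the unit square:
\[
(0,0)\to(1,0)\to(1,1)\to(0,1).
\]
They are defined on all of $\H$, since $x/\mu$ lies in the interior of $B$ when $\tau=1$. They join $h_0$ to $h_1$. They are Fredholm, because the differential of \eqref{eq:rescale} differs from $\d h_t(x/\mu)$ by an operator of rank at most one.

To prove properness, take a sequence $(\tau_j,t_j,x_j)$ on one of the three sides, put $z_j=x_j/\mu_j$, and suppose that $\mu_jh_{t_j}(z_j)$ converges. Passing to a subsequence, we may assume that $(\tau_j,t_j)\to(\tau,t)$ and $1/\mu_j\to\lambda\in[0,1]$. Then $h_{t_j}(z_j)$ converges, so we may also assume that $z_j\to z$. If $\lambda=0$, then $h_t(z)=0$, and the identity $\tau_jq_B(z_j)=1-\mu_j^{-2}$ gives $q_B(z)\geq1$. There is no such zero. Hence $\lambda>0$ and $x_j\to z/\lambda$.
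\end{proof}

\subsection{The suspension map}
From now on $k$ and $N=n+k$ are at least $3$. Let $\gamma:\R^N\to\R^k$ be smooth and proper, and let $D$ be any ball containing its zeros in the interior. By radial projection, the restriction $\gamma:\partial D\to\R^k\setminus\{0\}$ gives an element of $[\S^{N-1},\S^{k-1}]=\pi_{N-1}(\S^{k-1})$, which is independent of $D$. Its stable class is $[\gamma]\in\pi_n^S$. This is the correspondence between proper maps and maps of spheres of \cite{Rot}, on which the definition of $\Sus$ in \cite{RT} is based. In our coordinates
\[
\Sus\gamma(u,w)=(\gamma(u),w).
\]
Replacing $\gamma$ by $\gamma\oplus\id_\R$ suspends the map of spheres, so it changes neither $[\gamma]$ nor $\Sus\gamma$. We call this \emph{stabilizing}. If $r$ is the reflection of $\R^k$ in the first coordinate, then $[r\gamma]=-[\gamma]$.

A smooth map $g:D\to\R^k$ without zeros on $\partial D$ has a smooth proper extension to $\R^N$ with no new zeros, which we call a \emph{radial extension}. Indeed, extend $g$ to a slightly larger ball $D'$ without creating zeros, and take $u\mapsto\rho(u)\,g(u/\rho(u))$. Here $\rho$ is a smooth positive function such that $\rho=1$ on $D$, and $u/\rho(u)\in D'\setminus\operatorname{int}D$ for $u\notin D$. In particular, every element of $\pi_n^S$ is of the form $[\gamma]$.

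\begin{lemma}\label{lem:welldefined}
If $[\gamma_0]=\pm[\gamma_1]$, then $\Sus\gamma_0$ and $\Sus\gamma_1$ are proper Fredholm homotopic.
\end{lemma}

\begin{proof}
Suppose first that $[\gamma_0]=[\gamma_1]$. After stabilizing, $\gamma_0$ and $\gamma_1$ restrict to homotopic maps $\partial D\to\R^k\setminus\{0\}$, for a large ball $D\subset\R^N$. As $\R^k$ is convex, they are then joined on $D$ by a smooth homotopy $\gamma_t:D\to\R^k$ without zeros on $\partial D$. The homotopy $(\gamma_t(u),w)$ is admissible on the ball $\{q_D(u)+|w|^2\leq1\}$, and Lemma~\ref{lem:ball} applies.

For the other sign, choose a smooth path $R_t$ in $\GL(\H)$ from $\id$ to $r\oplus\id$. Then $R_t\circ\Sus\gamma$ is a proper Fredholm homotopy from $\Sus\gamma$ to $\Sus(r\gamma)$.
\end{proof}

So $\Sus$ is well defined on $\pi_n^S/{\pm}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
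\underline{Injectivity:} Let $h$ be a proper Fredholm homotopy from $\Sus\gamma_0$ to $\Sus\gamma_1$. Apply Lemma~\ref{lem:reduction} with $N$ so large that, after stabilizing, both $\gamma_0$ and $\gamma_1$ map $\R^N$ to $\R^k$. For $p=(t,u)$ with $t\in\{0,1\}$ we have
\[
A_pw=(0,w),\qquad V_p=\R^k,\qquad b_p(w)=w,\qquad\sigma(p)=0,\qquad s(p)=\gamma_t(u).
\]
Hence the reduced homotopy \eqref{eq:reduced} joins $J_{(0,u)}^{-1}\gamma_0(u)$ to $J_{(1,u)}^{-1}\gamma_1(u)$ through maps $\partial D\to\R^k\setminus\{0\}$. For $t\in\{0,1\}$ the map $u\mapsto J_{(t,u)}^{-1}\in\GL(\R^k)$ is defined on the whole ball $D$. It is therefore homotopic to the constant $\id$ or to the constant $r$, according to the sign $\delta_t$ of its determinant. We conclude that
\begin{equation}\label{eq:sign}
\delta_0[\gamma_0]=\delta_1[\gamma_1].
\end{equation}

\underline{Surjectivity:} Let $f$ be a proper Fredholm map of index $n$. Apply Lemma~\ref{lem:reduction} to the constant homotopy $h_t=f$, restrict to $t=0$, and drop $t$ from the notation. Let $\gamma$ be a radial extension of the reduced map $g:D\to\R^k$. The ball
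\[
B:=\{q_D(u)+|w|^2/\eps^2\leq1\}\subset D\times\{|w|\leq\eps\}
\]
contains $\frac12D\times\{|w|\leq\eps/2\}$ in its interior, and with it the zeros of $f$ and of $\Sus\gamma$. By Lemma~\ref{lem:ball} it suffices to join $f$ to $(g(u),w)$ by an admissible homotopy on $B$. We do this in two steps.

The first step changes coordinates in the target. For $u\in D$ define $T_u\in\GL(\H)$ by
\[
T_u(v,w):=J_uv+A_uw,\qquad(v,w)\in\R^k\times\H.
\]
Since $D$ is convex and $\GL(\H)$ is path connected, there is a smooth family $G_{t,u}\in\GL(\H)$ with $G_{0,u}=\id$ and $G_{1,u}=T_u^{-1}$. The maps $G_{t,u}f(u,w)$ have the same zeros as $f$. They are Fredholm, since their differentials differ from $G_{t,u}\,\d f$ by operators of finite rank. They form a proper homotopy, since $f$ is proper and $I\times D$ is compact. So $f$ is admissibly homotopic to
\[
F(u,w):=T_u^{-1}f(u,w).
\]
The second component of $F$ is $A_u^+f(u,w)=b_u(w)$, and $F(u,\sigma(u))=(g(u),0)$.

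The second step consists of the two straight line homotopies
\[
F(u,w)\ \rightsquigarrow\ \big(g(u),w-\sigma(u)\big)\ \rightsquigarrow\ \big(g(u),w\big).
\]
Let $\beta_t(u,w)$ be the second component of either of them. By Lemma~\ref{lem:reduction}, on the convex set $I\times D\times\{|w|\leq\eps\}$ the differential of $\beta$ is bounded and $\|\partial_w\beta_t-\id\|\leq\frac12$. In particular $\partial_w\beta_t$ is invertible, so all the maps are Fredholm. Moreover, for some constant $M$,
\[
|w-w'|\leq2\,|\beta_t(u,w)-\beta_{t'}(u',w')|+M\big(|t-t'|+|u-u'|\big).
\]
Since $I\times D$ is compact, this estimate shows that both homotopies are proper. It also shows that $\beta_t(u,\cdot)$ is injective. Its only zero is therefore $w=\sigma(u)$ in the first homotopy, and $w=(1-t)\sigma(u)$ in the second. At this point the first component equals $g(u)$. Hence all zeros of both homotopies satisfy $u\in\frac12D$ and $|w|\leq\eps/2$, and none lies on $\partial B$. Both homotopies are admissible, and so $f$ is proper Fredholm homotopic to $\Sus\gamma$.
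\end{proof}

\section{Orientations and the proof of Theorem~\ref{thm:oriented}}\label{sec:oriented}

The lines $\Det L=\det(\ker L)\otimes\det(\coker L)^*$ form a bundle over the space of Fredholm operators. An orientation of a Fredholm map $f$, or of a homotopy $h$, is a continuous orientation of the lines $\Det\d f(x)$, or $\Det\d h_t(x)$. (Splitting off the $t$-direction identifies the latter with the determinant lines of $\d h$, which are used in \cite{RT}.) As $\H$ and $I\times\H$ are contractible, every map and every homotopy has exactly two orientations.

We recall the usual local description of this bundle \cite{AbbondandoloMajer}. If the restriction $A$ of $L$ to $\{0\}\times\H\subset\R^N\times\H$ is injective, the exact sequence
\[
0\to\ker L\to\R^N\to\coker A\to\coker L\to0
\]
identifies $\Det L$ with $\det\R^N\otimes\det(\coker A)^*$, continuously in $L$. Orienting $\Det L$ is thus the same as orienting $\coker A$. For a map or homotopy of the form $(u,w)\mapsto(\ast,w)$, the projection $\R^k\to\coker A$ is an isomorphism and defines the \emph{standard} orientation. This is the orientation given to $\Sus\gamma$ in \cite{RT}. Stabilizing does not affect it, since it appends corresponding basis vectors to $\R^N$ and $\R^k$.

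\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
The rescaling \eqref{eq:rescale} preserves the form $(\ast,w)$. So if $[\gamma_0]=[\gamma_1]$, the homotopy of Lemma~\ref{lem:welldefined} carries the standard orientation. Hence $\Sus:\pi_n^S\to\FO_n^\prop[\H]$ is well defined.

An oriented homotopy from $\Sus\gamma_0$ to $\Sus\gamma_1$ orients the bundle $V\cong\coker A$ of Lemma~\ref{lem:reduction}, and for $t\in\{0,1\}$ this is the usual orientation of $V_p=\R^k$. Choosing $J$ orientation preserving gives $\delta_0=\delta_1=1$ in \eqref{eq:sign}. Thus $\Sus$ is injective.

By Theorem~\ref{thm:main}, an oriented proper Fredholm map is oriented homotopic to some $\Sus\gamma$, with either the standard orientation or its opposite. In the second case, continue with the homotopy $R_t\circ\Sus\gamma$ from the proof of Lemma~\ref{lem:welldefined}. Along it $A$ is the restriction of $R_t$ to $\{0\}\times\H$, so $R_t|_{\R^k}$ induces a continuous family of isomorphisms $\R^k\to\coker A$. This family is $\id$ at $t=0$ and $r$ at $t=1$. The homotopy therefore carries the opposite orientation of $\Sus\gamma$ to the standard orientation of $\Sus(r\gamma)$. Thus $\Sus$ is surjective.
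\end{proof}

\end{document}
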